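\documentclass[reqno,11pt]{amsproc}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\alph*),itemsep=4pt,topsep=6pt}
\setlist[itemize]{label=$\triangleright$,itemsep=4pt,topsep=6pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\copi}{\mathsf{copy}}
\newcommand{\del}{\mathsf{del}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cD}{\mathsf{D}}
\newcommand{\cE}{\mathsf{E}}
\newcommand{\Circ}{\mathsf{Circ}}
\newcommand{\Diag}{\mathsf{Diag}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\Int}{\mathsf{Int}}
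\newcommand{\FreeGS}{\mathsf{FreeGS}}
\newcommand{\FreeMarkov}{\mathsf{FreeMarkov}}
\newcommand{\gsCat}{\mathsf{gsCat}}
\newcommand{\FinStoch}{\mathsf{FinStoch}}
\newcommand{\BorelStoch}{\mathsf{BorelStoch}}
\newcommand{\Gauss}{\mathsf{Gauss}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\newterm}[1]{\textbf{#1}}

\title{Free gs-monoidal and Markov categories over a base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fritz and Liang described the free gs-monoidal category on a monoidal signature in terms of acyclic hypergraphs and proved its $2$-categorical universal property. The boxes in their diagrams are connected by bare wires. We generalize their theorem by letting the boxes be connected by arbitrary morphisms of a Markov category $\cC$, and by allowing each generator to be declared total, copyable, both or neither. A morphism of the free category then has a unique normal form, consisting of a finite set of boxes and a single morphism of $\cC$.

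We determine exactly for which $\cC$ this description is valid. It is valid for finite stochastic matrices on nonempty sets, for Gaussian probability, and for every multi-sorted algebraic theory with inhabited sorts. As an application, we show that freely adjoining total generators preserves positivity and causality. We also answer the question of Fritz and Liang on the information flow axioms in free Markov categories and prove their conjecture on representability.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\newterm{Markov categories} axiomatize probability in terms of copying and discarding~\cite{chojacobs,fritz}, and \newterm{gs-monoidal categories} do the same without requiring morphisms to be normalized~\cite{corradini}. Whether an equation between string diagrams follows from the axioms is a question about a free category. Building on work of Corradini and Gadducci~\cite{corradini}, Fritz and Liang~\cite{fritzliang} described these free categories. Their main theorem says that the acyclic left monogamous cospans of hypergraphs labeled in a signature $\Sigma$ form the free gs-monoidal category $\FreeGS_\Sigma$, in a $2$-categorical sense. Removing unused boxes gives the free Markov category $\FreeMarkov_\Sigma$.

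This theorem treats generators about which nothing is known. A statistical model usually combines unknown mechanisms with known ones, such as arithmetic, fair coins or Gaussian noise, and the known ones satisfy many equations. The relevant free category is then obtained by adjoining generators to a given Markov category $\cC$, which we call the \newterm{base}. It exists by universal algebra, and our goal is to describe its morphisms.

Our starting point is a reformulation of left monogamy. The wires of a left monogamous cospan are its inputs together with the outputs of its boxes. The remaining structure is one function, which assigns a wire to each overall output and each box input. This function is a morphism in the Markov category of pure circuitry. We replace it by a morphism of $\cC$, and obtain the following results.

\begin{itemize}
\item We construct a gs-monoidal category $\Free_\Sigma(\cC)$ whose morphisms are represented by a finite set of boxes and one morphism of $\cC$ (Section~\ref{sec:construction}). Each generator may separately be required to be total, copyable, both or neither.
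\item If $\cC$ satisfies two conditions, which we call \newterm{admissibility}, then these representatives have unique normal forms and $\Free_\Sigma(\cC)$ has the $2$-categorical universal property of the free extension (Theorem~\ref{main}). The theorem of Fritz and Liang is the case of pure circuitry. Other admissible bases include algebraic theories with arbitrary equations and inhabited sorts, $\FinStoch$ on nonempty sets, and $\Gauss$ (Section~\ref{sec:admissible}).
\item Admissibility is also necessary, so the theorem holds for no other Markov category (Section~\ref{sec:necessity}).
\item A free Markov category over an admissible base is positive, or causal, exactly when the base is. We also settle the Question and the Conjecture stated in the introduction of~\cite{fritzliang} (Section~\ref{sec:markov}).
\end{itemize}

The category $\BorelStoch$ is not admissible (Example~\ref{borel}), and we give no description of its free extensions. The category of nonempty standard Borel spaces and measurable maps is admissible.

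\subsection*{Related work}

Other constructions over pure circuitry are due to Milosavljevi\'c, Piedeleu and Zanasi~\cite{mpz} and to Yin~\cite{yin}. Hermida and Tennent~\cite{hermida} adjoin states to symmetric monoidal categories. Our two reduction rules generalize garbage collection and collapsing of term graphs~\cite{plump}.

The idea of encoding a circuit with holes by one causally ordered process comes from the theory of quantum combs~\cite{cdp,kissinger}. Circuits with holes modulo sliding are known as optics or coend combs~\cite{riley,roman}. Hefford and Comfort~\cite{hefford} compare optics with extensional combs, in particular for one hole in a cartesian category with states and for several holes in a compact closed category. Closest to us are Houghton-Larsen~\cite{houghton} and Stein and Sz\'eles~\cite{stein}. They show that acyclic contraction of non-signalling morphisms is well-defined, assuming universal dilations and atomicity with conditionals, respectively. Stein and Sz\'eles also relate universal dilations to optics. Our verification of admissibility in examples follows the ideas of these works.

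Their contraction results take place within the given category. For a free extension, the holes must be filled with morphisms of an arbitrary target category, on which we make no assumption. One must also account for the equations of totality and copyability, which change the number of holes. To our knowledge, the resulting normal form, its universal property and the converse are new.

\subsection*{Notation and conventions}

A gs-monoidal category is a symmetric monoidal category in which every object $X$ carries a commutative comonoid $(\copi_X,\del_X)$, compatibly with the monoidal structure. A morphism $f$ is \newterm{total} if $\del\circ f=\del$, \newterm{copyable} if $\copi\circ f=(f\otimes f)\circ\copi$, and \newterm{deterministic} if it is both. In a Markov category all morphisms are total. As in~\cite{fritzliang}, the $1$-cells of the $2$-category $\gsCat$ are the strong gs-monoidal functors, meaning the strong symmetric monoidal functors that preserve $\copi$ and $\del$ up to their coherence isomorphisms. Its $2$-cells are the monoidal transformations.

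Throughout, $\cC$ is a strict Markov category. Non-strict examples are tacitly strictified~\cite[Corollary~4.10]{fongspivak}, and we enlarge the universe if $\cC$ is large. We write $XY$ for $X\otimes Y$ and $X_H$ for $\bigotimes_{h\in H}X_h$. Symmetries that merely rearrange named tensor factors are suppressed. When a morphism acts on specified factors only, we often omit the identities on the others. The marginal of $P\colon A\to BX$ on $X$ is $P|_X\coloneqq\del_B\circ P$.

\section{Admissible Markov categories}
\label{sec:admissible}

\begin{definition}
A morphism $P\colon AY\to X$ \newterm{ignores} $Y$ if $P=R\otimes\del_Y$ for some $R\colon A\to X$. A morphism $P\colon AY\to BX$ is \newterm{non-signalling} from $Y$ to $X$ if $P|_X$ ignores $Y$. A \newterm{splitting} of such a morphism is a triple $(M,u,v)$ with
\[
u\colon A\to MX,\qquad v\colon MY\to B,\qquad P=(v\otimes\id_X)\circ(u\otimes\id_Y).
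\]
For $u\colon A\to MX$, $r\colon M\to M'$ and $v\colon M'Y\to B$, we say that the triples
\[
\bigl(M',\,(r\otimes\id_X)\circ u,\,v\bigr)
\qquad\text{and}\qquad
\bigl(M,\,u,\,v\circ(r\otimes\id_Y)\bigr)
\]
differ by a \newterm{slide}.
\end{definition}

\begin{definition}
The Markov category $\cC$ is \newterm{admissible} if the following hold.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} If $p\colon AY\to X$ and $q\colon AY'\to X$ satisfy $p\otimes\del_{Y'}=q\otimes\del_Y$ as morphisms $AYY'\to X$, then there is a unique $r\colon A\to X$ with $p=r\otimes\del_Y$ and $q=r\otimes\del_{Y'}$.
\item\label{A2} Every non-signalling morphism has a splitting, and any two of its splittings are connected by a finite zigzag of slides.
\end{enumerate}
\end{definition}

We will use \ref{A1} through the following consequences.

\begin{lemma}
\label{ignore}
Suppose that \ref{A1} holds, and let $Y$ and $Y'$ be separate tensor factors.
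\begin{enumerate}
\item If $P\otimes\del_Y=Q\otimes\del_Y$, then $P=Q$.
\item If $P\otimes\del_{Y'}$ ignores $Y$, then so does $P$.
\item A morphism that ignores $Y$ and ignores $Y'$ also ignores $YY'$.
\item A morphism $P\colon AY\to X$ ignores $Y$ if and only if its composites with the two projections $AYY\to AY$ agree.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the uniqueness in \ref{A1} for $Y'=Y$ and $p=q=P\otimes\del_Y$. Parts (b) and (c) restate the existence. The nontrivial direction of (d) is the existence for $Y'=Y$ and $p=q=P$.
\end{proof}

For $p\colon A\to Z$ and $v\colon ZY\to B$, we write
\[
v*p\coloneqq(\id_Z\otimes v)\circ\bigl((\copi_Z\circ p)\otimes\id_Y\bigr)\colon AY\to ZB,
\]
and we use the same notation when $p$ has further outputs. Thus $v*p=v'*p$ means that $v$ and $v'$ are $p$-almost surely equal. A \newterm{conditional} of $P\colon A\to XB$ given $X$ is a morphism $c\colon XA\to B$ with $P=(c*P|_X)\circ\copi_A$. By a \newterm{support retraction} for $p$ we mean a morphism $e\colon Z\to Z$ such that $e*p=\id_Z*p$ and, for all $v,v'\colon ZY\to B$,
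\[
v*p=v'*p\quad\Longrightarrow\quad v\circ(e\otimes\id_Y)=v'\circ(e\otimes\id_Y).
\]
This is a variant of the split supports of~\cite{supports}.

\begin{proposition}
\label{criteria}
If every object of $\cC$ has a state, then \ref{A1} holds. If \ref{A1} holds, then each of the following implies that $\cC$ is admissible:
\begin{enumerate}
\item $\cC$ is cartesian monoidal.
\item $\cC$ has conditionals, and every morphism has a support retraction.
\end{enumerate}
\end{proposition}

\begin{proof}
In the situation of \ref{A1}, choose states $s$ of $Y$ and $s'$ of $Y'$. The only candidate is $r=p\circ(\id_A\otimes s)$. Plugging $s$ into the assumed equation gives $q=r\otimes\del_{Y'}$. Plugging in $s'$ instead then gives $p=r\otimes\del_Y$.

Now assume \ref{A1}, and let $P\colon AY\to BX$ satisfy $P|_X=p_0\otimes\del_Y$. Every splitting $(M,u,v)$ has $u|_X=p_0$ by Lemma~\ref{ignore}(a).

In case (a), the triple $(A,(\id_A,p_0),P|_B)$ is a splitting. Any other one has $u=(m,p_0)$ for some $m\colon A\to M$, and sliding $m$ turns it into the first.

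In case (b), put $Z\coloneqq AX$ and
\[
p\coloneqq(\id_A\otimes p_0)\circ\copi_A\colon A\to Z,
\qquad
u_0\coloneqq(\id_A\otimes\copi_X)\circ p\colon A\to ZX.
\]
Then $(Z,u_0,v)$ is a splitting exactly when $v$ is a conditional of $P$ given $X$. Hence splittings exist. For any splitting $(M,u,v)$, a conditional $c\colon Z\to M$ of $u$ satisfies $u=(c\otimes\id_X)\circ u_0$, so one slide brings the splitting into this form.

It remains to compare two splittings $(Z,u_0,v)$ and $(Z,u_0,v')$. Both $v*p$ and $v'*p$ equal $(\id_A\otimes P)\circ(\copi_A\otimes\id_Y)$. A support retraction $e$ for $p$ therefore satisfies $v\circ(e\otimes\id_Y)=v'\circ(e\otimes\id_Y)$. It also satisfies $(e\otimes\id_X)\circ u_0=u_0$, since $e*p=\id_Z*p$. Sliding $e$ thus takes both splittings to the same one.
\end{proof}

\begin{example}
\label{examples}
The following Markov categories are admissible.
\begin{enumerate}
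\item The category $\Circ_W$ of \newterm{pure circuitry} on a set of sorts $W$. Its objects are the words over $W$, and a morphism $A\to B$ is a sort-preserving map from the positions of $B$ to those of $A$. It is cartesian. It satisfies \ref{A1} because a map into $A+Y+Y'$ that lands in both $A+Y$ and $A+Y'$ lands in $A$.
\item Every cartesian category in which all objects have a global element. This includes each multi-sorted Lawvere theory with a closed term of every sort, as well as nonempty sets and nonempty standard Borel spaces with measurable maps.
\item The category $\FinStoch$ of stochastic matrices, restricted to nonempty finite sets. It has conditionals. Almost sure equality with respect to $p\colon A\to Z$ means equality on $S\times Y$, where $S=\{z\mid p(z|a)>0\text{ for some }a\}$. Any retraction of $Z$ onto $S$ is a support retraction. The same argument applies to nonempty sets and total relations.
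\item The category $\Gauss$ of linear maps with Gaussian noise, which has conditionals~\cite[Section~11]{fritz}. Let $p(a)=La+\xi$, where $\xi$ has mean $\mu$ and covariance $C$. Gaussian kernels depend continuously on their input. Hence $p$-almost sure equality means equality on $S\times Y$, where $S=\mu+\operatorname{im}L+\operatorname{im}C$. Any affine retraction onto $S$ is a support retraction.
\end{enumerate}
\end{example}

\begin{example}
\label{borel}
$\BorelStoch$ violates \ref{A2}, even on nonempty spaces, by a counterexample of Stein and Sz\'eles~\cite{stein}. Take $A=I$ and $M=X=Y=[0,1]$, and let $u$ produce two copies of one uniform sample. Let $v$ be the indicator function of the diagonal, and let $v'$ be constantly $0$. Then $(M,u,v)$ and $(M,u,v')$ split the same morphism, because points have measure zero. However, the composite $v\circ u$ obtained by feeding $X$ into $Y$ is invariant under slides, and $v\circ u\ne v'\circ u$.
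\end{example}

\section{Construction of free gs-monoidal categories over a base}
\label{sec:construction}

The definitions in this section make sense for every $\cC$. We state explicitly where admissibility is used.

\begin{definition}
A \newterm{signature over $\cC$} is a set $\Sigma$ of generators $b\colon X_b\to Y_b$, where $X_b$ and $Y_b$ are objects of $\cC$, together with two arbitrary subsets $\Sigma_\tot,\Sigma_\cop\subseteq\Sigma$.
\end{definition}

The two subsets list the generators that are required to be total and copyable.

\begin{definition}
A \newterm{diagram} $(H,P)\colon A\to B$ consists of a finite set $H$ of \newterm{boxes}, each labeled by a generator, and a morphism
\[
P\colon AY_H\longrightarrow BX_H
\]
of $\cC$, called its \newterm{process}. Here $X_h$ and $Y_h$ are the domain and codomain of the label of $h$. We require \newterm{acyclicity}: there must be a total order on $H$, called a \newterm{schedule}, such that
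\begin{equation}
\label{schedule}
P|_{X_{\le h}}\ \text{ ignores }\ Y_{\ge h}\qquad\text{for every }h\in H.
\end{equation}
An \newterm{isomorphism} of diagrams is a label-preserving bijection of boxes under which the processes correspond.
\end{definition}

The process receives the outputs of all boxes and produces their inputs. Condition~\eqref{schedule} says that the boxes can be called one after another. The schedule is not part of the data.

\begin{example}
Over $\FinStoch$, consider three boxes. Box $1$ has no input and outputs a bit $y$. Boxes $2$ and $3$ have no outputs and receive $r$ and $y\oplus r$, where $r$ is a fair coin. Each of these two inputs ignores $y$, but the pair does not. The schedules are therefore the orders in which box $1$ is not last. They include $2<1<3$ and its reverse, so they are not the linear extensions of any partial order. Thus acyclicity over a base is not governed by an underlying directed graph.
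\end{example}

For diagrams $\alpha=(H,P)$ and $\beta=(K,Q)$, composable in the first formula, we put
\begin{equation}
\label{composition}
\beta\circ\alpha\coloneqq\bigl(H+K,\ (Q\otimes\id_{X_H})\circ(P\otimes\id_{Y_K})\bigr),
\qquad
\alpha\otimes\beta\coloneqq(H+K,\ P\otimes Q).
\end{equation}

\begin{lemma}
These operations make the isomorphism classes of diagrams into a strict gs-monoidal category $\Diag_\Sigma(\cC)$. The diagrams without boxes form a wide gs-monoidal subcategory equal to $\cC$.
\end{lemma}

\begin{proof}
Order $H+K$ by a schedule of $\alpha$ followed by one of $\beta$. Since $Q$ is total, for $h\in H$ the marginal in~\eqref{schedule} is $P|_{X_{\le h}}\otimes\del$ in both cases. For $k\in K$, it is $Q|_{X_{\le k}}\circ P$ for the composite and $P|_{X_H}\otimes Q|_{X_{\le k}}$ for the tensor product. All of these ignore the required factors.

Each axiom of a strict symmetric monoidal category involves the same boxes on both sides, up to a canonical bijection. Under this bijection, the two processes agree by the symmetric monoidal axioms of $\cC$. The axioms for $\copi$ and $\del$ involve no boxes.
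\end{proof}

A generator $b$ defines the diagram $\gen b\colon X_b\to Y_b$ with one box whose process is the symmetry $X_bY_b\to Y_bX_b$. For a set $S$ of labeled boxes, we similarly write $\gen S\colon X_S\to Y_S$ for the tensor product of these diagrams. We call a diagram of the form $\id_M\otimes\gen b$ a \newterm{layer}.

\begin{definition}
A box $h$ of $(H,P)$ is \newterm{final} if $P|_{X_H}$ ignores $Y_h$.
\end{definition}

\begin{lemma}
\label{strip}
Let $\cC$ be admissible, let $S$ be a set of final boxes of $\alpha=(H,P)\colon A\to B$, and put $K=H\setminus S$. Then $P$ is non-signalling from $Y_S$ to $X_H$. For each splitting $(M,u,v)$, the pair $(K,u)$ is a diagram $A\to MX_S$, and
\begin{equation}
\label{stripeq}
\alpha=v\circ(\id_M\otimes\gen S)\circ(K,u).
\end{equation}
In particular, every diagram is a composite of morphisms of $\cC$ and layers, with one layer for each box.
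\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{ignore}(c). A splitting has $u\colon AY_K\to MX_SX_K$ and satisfies $u|_{X_H}\otimes\del_{Y_S}=P|_{X_H}$. Restrict a schedule of $\alpha$ to $K$. For $k\in K$, the morphism $u|_{X_{K_{\le k}}}\otimes\del_{Y_S}$ is a marginal of $P|_{X_{\le k}}$, so it ignores $Y_{K_{\ge k}}$. By Lemma~\ref{ignore}(b), the restricted order is a schedule for $(K,u)$. By~\eqref{composition}, equation~\eqref{stripeq} is precisely the equation defining a splitting.

The last box of a schedule is final, so the last claim follows by induction from \ref{A2}.
\end{proof}

We next impose totality and copyability.

\begin{definition}
\label{reduction}
A \newterm{reduction} $\alpha\rightsquigarrow\alpha'$ between diagrams, where $\alpha=(H,P)$, is one of the following.
\begin{enumerate}
\item \newterm{Eliminating} a box $h$. Here the label of $h$ lies in $\Sigma_\tot$, and for some $R$,
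\[
P=R\otimes\del_{Y_h},\qquad \alpha'=(H\setminus\{h\},\ \del_{X_h}\circ R).
\]
\item \newterm{Merging} two distinct boxes $h,h'$. Here both have the same label $b\in\Sigma_\cop$, and for some $R$,
\[
P=\copi_{X_b}\circ R,\qquad \alpha'=(H/(h\sim h'),\ R\circ\copi_{Y_b}).
\]
The outputs of the two copy morphisms are $X_hX_{h'}$ and $Y_hY_{h'}$, respectively.
\end{enumerate}
A diagram is \newterm{normalized} if it admits no reduction.
\end{definition}

The operations~\eqref{composition} do not touch the factors $X_h$ and $Y_h$. Composing or tensoring a reduction with any diagram, on either side, therefore gives a reduction. This justifies the next definition.

\begin{definition}
The strict gs-monoidal category $\Free_\Sigma(\cC)$ is the quotient of $\Diag_\Sigma(\cC)$ by the equivalence relation generated by the reductions.
\end{definition}

The simplest reductions are
\begin{equation}
\label{basic}
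\begin{aligned}
\del_{Y_b}\circ\gen b&\rightsquigarrow\del_{X_b} &&\text{for }b\in\Sigma_\tot,\\
(\gen b\otimes\gen b)\circ\copi_{X_b}&\rightsquigarrow\copi_{Y_b}\circ\gen b &&\text{for }b\in\Sigma_\cop.
\end{aligned}
\end{equation}
Hence the generators have the required properties in $\Free_\Sigma(\cC)$. Although Definition~\ref{reduction} refers to the whole process, over an admissible base every reduction arises from~\eqref{basic}.

\begin{lemma}
\label{local}
Let $\cC$ be admissible, and let $\alpha'$ be obtained from a diagram $\alpha$ by either formula of Definition~\ref{reduction}. Then there are diagrams $\beta,\gamma$ and a reduction $\lambda\rightsquigarrow\rho$ from~\eqref{basic} such that
\[
\alpha=\gamma\circ(\id\otimes\lambda)\circ\beta,\qquad
\alpha'=\gamma\circ(\id\otimes\rho)\circ\beta.
\]
In particular, $\alpha'$ is automatically acyclic.
\end{lemma}

\begin{proof}
Fix a schedule of $\alpha$. We first make $R$ into the process of a diagram with one auxiliary generator $c$.

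For an elimination, relabel $h$ by $c\colon X_h\to I$. The same order is a schedule for $(H,R)$ by Lemma~\ref{ignore}(b).

For a merge, assume $h<h'$. Remove $h'$, and relabel $h$ by $c\colon X_b\to Y_bY_b$, with outputs $Y_hY_{h'}$. We have $R=\del_{X_{h'}}\circ P$. So for a remaining box $k$, the marginal of $R$ in~\eqref{schedule} is a marginal of $P|_{X_{\le k}}$ and ignores $Y_{\ge k}$. If $k\le h$, then this includes both $Y_h$ and $Y_{h'}$. Thus the restricted order is a schedule.

In either case, Lemma~\ref{strip} writes the auxiliary diagram as $\gamma\circ(\id\otimes\gen c)\circ\beta$, where $\beta$ and $\gamma$ are labeled in $\Sigma$. Replace $\gen c$ by a diagram $(S,s\otimes t)$ with $s\colon X_c\to X_S$ and $t\colon Y_S\to Y_c$. By~\eqref{composition}, the resulting process is $s\circ R\circ t$. The four diagrams in~\eqref{basic} are of this form, with $(s,t)$ equal to
\[
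(\id,\del),\qquad(\del,\id_I),\qquad(\copi,\id),\qquad(\id,\copi)
\]
in reading order. These give the processes of $\alpha$ and $\alpha'$ in the two cases.
\end{proof}

\begin{proposition}
\label{normalform}
If $\cC$ is admissible, then every morphism of $\Free_\Sigma(\cC)$ is represented by a normalized diagram, which is unique up to isomorphism.
\end{proposition}

\begin{proof}
Reductions decrease the number of boxes. By Newman's lemma, it suffices to prove local confluence on isomorphism classes.

A reduction of $(H,P)$ is determined by the boxes involved, since $R$ is unique by Lemma~\ref{ignore}(a) or by counitality. Moreover, $P$ factors through the copy morphism into $X_hX_{h'}$ if and only if $\varepsilon\circ P=P$, where $\varepsilon$ discards $X_{h'}$ and replaces it by a copy of $X_h$. Two different reductions fall under one of five cases.
\begin{itemize}
\item Both are eliminations, of $h$ and $k$. Then $P=R\otimes\del_{Y_hY_k}$ by Lemma~\ref{ignore}(c). They can be performed in either order, with result $\del_{X_hX_k}\circ R$.
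\item One merges $h,h'$ and the other eliminates $k\notin\{h,h'\}$. Write $P=R'\otimes\del_{Y_k}$. Then $\varepsilon\circ R'=R'$ by Lemma~\ref{ignore}(a), so $R'=\copi\circ R$ for some $R$. Both orders result in $\del_{X_k}\circ R\circ\copi$.
\item One merges $h,h'$ and the other eliminates $h'$. Write $P=R\otimes\del_{Y_{h'}}$. The merge gives $\del_{X_{h'}}\circ P\circ\copi=\del_{X_{h'}}\circ R$, which is also the result of the elimination.
\item They merge disjoint pairs. Applying both morphisms $\varepsilon$ shows that $P=(\copi\otimes\copi)\circ R$ for some $R$. Both orders result in $R\circ(\copi\otimes\copi)$.
\item They merge $h,h'$ and $h,h''$. Applying both morphisms $\varepsilon$ shows that $P=\copi^{(3)}\circ R$ for the threefold copy into $X_hX_{h'}X_{h''}$. After either merge, the two remaining boxes can be merged. By coassociativity and cocommutativity, the result is $R\circ\copi^{(3)}$ both times.\qedhere
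\end{itemize}
\end{proof}

\begin{example}
\label{hypergraphs}
A monoidal signature with set of sorts $W$ is a set of generators over $\Circ_W$. Given a diagram $(H,P)\colon A\to B$, call the positions of $AY_H$ wires. Then $P$ assigns a wire to each output interface and to each input of a box. This is the same data as a left monogamous cospan of labeled hypergraphs in the sense of~\cite[Section~3]{fritzliang}. A schedule is a topological ordering of the boxes, so the two notions of acyclicity agree. The formulas~\eqref{composition} compute the pushout and the disjoint union.

Hence $\Free_\Sigma(\Circ_W)\cong\FreeGS_\Sigma$ when $\Sigma_\tot=\Sigma_\cop=\emptyset$. When $\Sigma_\tot=\Sigma$ and $\Sigma_\cop=\emptyset$, a box can be eliminated exactly if none of its output wires is used, and we obtain $\FreeMarkov_\Sigma$ of~\cite[Section~6]{fritzliang}.
\end{example}

\section{The universal property}
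\label{sec:universal}

Let $\cD$ be any gs-monoidal category, not necessarily strict. An \newterm{interpretation} $(F,f)$ consists of a strong gs-monoidal functor $F\colon\cC\to\cD$ and morphisms $f_b\colon FX_b\to FY_b$, such that $f_b$ is total for $b\in\Sigma_\tot$ and copyable for $b\in\Sigma_\cop$. A morphism $(F,f)\to(G,g)$ is a monoidal transformation $\tau\colon F\Rightarrow G$ with $\tau_{Y_b}\circ f_b=g_b\circ\tau_{X_b}$ for all $b$. We denote the resulting category by $\Int_\Sigma(\cC,\cD)$.

\begin{theorem}
\label{main}
A Markov category $\cC$ is admissible if and only if the following two statements hold for every signature $\Sigma$ over $\cC$.
\begin{enumerate}
\item Every morphism of $\Free_\Sigma(\cC)$ is represented by exactly one isomorphism class of normalized diagrams.
\item For every gs-monoidal category $\cD$, restriction to $\cC$ and to the morphisms $\gen b$ is an isomorphism of categories
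\[
\gsCat(\Free_\Sigma(\cC),\cD)\ \cong\ \Int_\Sigma(\cC,\cD).
\]
\end{enumerate}
\end{theorem}

\begin{example}
We explain how this contains the theorems of Fritz and Liang. Evaluation at the sorts is an equivalence $\gsCat(\Circ_W,\cD)\simeq(\cD_{\det})^W$, where $\cD_{\det}$ is the subcategory of deterministic morphisms. This is the many-sorted form of the classical description of the PROP of commutative comonoids~\cite{lafont}. Consequently, $\Int_\Sigma(\Circ_W,\cD)$ is equivalent to the category of instances of the monoidal signature in $\cD$, with deterministic intertwiners as morphisms. By Example~\ref{hypergraphs}, we recover~\cite[Theorem~4.1]{fritzliang} and its Markov version.

Further cases arise already over $\Circ_W$. Taking $\Sigma_\cop=\Sigma$ and $\Sigma_\tot=\emptyset$ gives the free gs-monoidal category in which all morphisms are copyable, and taking $\Sigma_\cop=\Sigma_\tot=\Sigma$ gives the free cartesian category. The theorem allows all four kinds of generators to be mixed.
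\end{example}

In this section we prove the ``only if'' direction, so let $\cC$ be admissible. Statement (a) is Proposition~\ref{normalform}. For (b), we follow~\cite{corradini,fritzliang} in stripping pieces off the output end of a diagram. We need only one kind of piece, since copying and discarding are part of the base.

The categories $\cC$ and $\Free_\Sigma(\cC)$ have the same objects. By Lemma~\ref{strip}, the morphisms of $\cC$ and the $\gen b$ generate the latter under composition and tensor product. Hence a strong monoidal functor is determined by its restriction. A monoidal transformation has the same components as its restriction. Conversely, given a morphism $\tau$ between restrictions, the morphisms at which $\tau$ is natural include the generators and are closed under composition and tensor product. So restriction is fully faithful and injective on objects.

It remains to extend a given interpretation $(F,f)$. Let $\cE$ have the objects of $\cC$ and the hom-sets $\cE(A,B)\coloneqq\cD(FA,FB)$. Its tensor product of morphisms is that of $\cD$, conjugated by the coherence isomorphisms of $F$. Its symmetries, copies and discards are the $F$-images of those of $\cC$. The coherence axioms for $F$ make $\cE$ a strict gs-monoidal category. They also show that $F$ factors as a strict identity-on-objects functor $\cC\to\cE$ followed by a fully faithful strong gs-monoidal functor $\cE\to\cD$. It is enough to construct the extension into $\cE$. We thus assume that $\cD$ is strict and that $F$ is strict and identity-on-objects.

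\subsection*{Stripping off a final box}

We define a map $\hat F$ on isomorphism classes of diagrams by induction on the number of boxes. In the same induction, we prove
\begin{equation}
\label{induction}
\hat F(r\circ\alpha)=F(r)\circ\hat F(\alpha),
\qquad
\hat F\bigl((\id_M\otimes\gen b)\circ\alpha\bigr)=(\id_M\otimes f_b)\circ\hat F(\alpha)
\end{equation}
for $r$ in $\cC$, whenever the left-hand side has been defined. On diagrams without boxes, we put $\hat F\coloneqq F$.

Let $\alpha=(H,P)$ have at least one box. For $h\in H$, write $\gen h$ and $f_h$ for the morphisms associated with its label. A \newterm{factorization at $h$} is an equation
\[
\alpha=v\circ(\id_M\otimes\gen h)\circ\beta,
\]
where $v$ is in $\cC$ and $\beta=(H\setminus\{h\},u)$. If it holds, then $h$ is final and $(M,u,v)$ is a splitting of $P$, considered as non-signalling from $Y_h$ to $X_H$. Conversely, Lemma~\ref{strip} turns each such splitting into a factorization. We choose a factorization at some final box and put
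\begin{equation}
\label{defF}
\hat F(\alpha)\coloneqq F(v)\circ(\id_M\otimes f_h)\circ\hat F(\beta).
\end{equation}

\subsection*{Well-definedness}

First fix $h$. By \ref{A2}, it suffices to compare two splittings that differ by the slide of some $r\colon M\to M'$. The induction hypothesis and the interchange law give
\[
F(v)\circ(\id_{M'}\otimes f_h)\circ\hat F\bigl((r\otimes\id)\circ\beta\bigr)
=F\bigl(v\circ(r\otimes\id)\bigr)\circ(\id_M\otimes f_h)\circ\hat F(\beta),
\]
as required.

Now let $h$ and $k$ be distinct final boxes. Lemma~\ref{strip} with $S=\{k,h\}$ provides a decomposition
\[
\alpha=v\circ(\id_M\otimes\gen k\otimes\gen h)\circ\gamma.
\]
This yields a factorization at $h$ with $\beta=(\id_M\otimes\gen k\otimes\id_{X_h})\circ\gamma$. The first factor of $\beta$ is a layer conjugated by symmetries, and $\beta$ has fewer boxes than $\alpha$. So~\eqref{induction} gives $\hat F(\beta)=(\id_M\otimes f_k\otimes\id_{X_h})\circ\hat F(\gamma)$. The value~\eqref{defF} at $h$ is therefore
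\[
F(v)\circ(\id_M\otimes f_k\otimes f_h)\circ\hat F(\gamma).
\]
The same computation gives this value at $k$.

Thus~\eqref{defF} is independent of all choices. It is invariant under isomorphism, since isomorphisms transport factorizations. The first equation of~\eqref{induction} now follows by replacing $v$ with $r\circ v$, and the second is~\eqref{defF} with $v=\id$. This completes the induction.

\subsection*{Functoriality and monoidality}

By~\eqref{induction}, we have $\hat F(\gamma\circ\alpha)=\hat F(\gamma)\circ\hat F(\alpha)$ whenever $\gamma$ is a morphism of $\cC$ or a layer. Every diagram is a composite of these, so $\hat F$ is a functor on $\Diag_\Sigma(\cC)$.

The equation $\hat F(\id_N\otimes\gamma)=\id_N\otimes\hat F(\gamma)$ holds for morphisms of $\cC$ and for layers, and hence for all $\gamma$. Since $\hat F$ preserves symmetries, the same is true with $\id_N$ on the right. The interchange law then shows that $\hat F$ is strict monoidal. It preserves $\copi$ and $\del$ because $F$ does, and it satisfies $\hat F(\gen b)=f_b$.

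\subsection*{Invariance under reductions}

The assumptions on the $f_b$ say that $\hat F$ identifies the two sides of each reduction in~\eqref{basic}. By Lemma~\ref{local}, it identifies the two sides of every reduction. It therefore descends to the desired extension $\Free_\Sigma(\cC)\to\cD$. This proves the ``only if'' direction of Theorem~\ref{main}.

\subsection*{Strict functors and the word problem}

\begin{corollary}
Let $\cC$ be admissible.
\begin{enumerate}
\item The functor $\cC\to\Free_\Sigma(\cC)$ is faithful.
\item Strict gs-monoidal functors $\Free_\Sigma(\cC)\to\cD$ correspond bijectively to interpretations $(F,f)$ with $F$ strict.
\item Suppose that $\Sigma$ is finite and that $\cC$ has computably enumerable morphisms, computable gs-monoidal operations and decidable equality. Then it is decidable whether two expressions in $\cC$ and $\Sigma$ agree under all interpretations.
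\end{enumerate}
\end{corollary}

\begin{proof}
Diagrams without boxes are normalized, which gives (a). A functor has the same coherence isomorphisms as its restriction, which gives (b).

For (c), compute the two diagrams by~\eqref{composition}. Whether a given reduction applies is an equation in $\cC$, by Lemma~\ref{ignore}(d) and the proof of Proposition~\ref{normalform}. If it applies, then $R$ can be found by enumeration. So we can normalize both diagrams and test the finitely many bijections between their boxes.
\end{proof}

For example, part (c) applies to rational stochastic matrices between nonempty finite sets.

\section{Necessity of admissibility}
\label{sec:necessity}

We now prove the ``if'' direction of Theorem~\ref{main}. Assume that statements (a) and (b) of the theorem hold for every signature over $\cC$.

\begin{lemma}
$\cC$ satisfies \ref{A1}.
\end{lemma}

\begin{proof}
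Let $p$ and $q$ be as in \ref{A1}. Take two different generators $s\colon I\to Y$ and $s'\colon I\to Y'$, both total and neither copyable. Acyclicity is automatic, since the boxes have trivial inputs. The diagram with one box of each label and process $p\otimes\del_{Y'}=q\otimes\del_Y$ reduces to both $(\{s\},p)$ and $(\{s'\},q)$.

Reduce these two until they are normalized. The results are isomorphic by (a). Since $s\ne s'$, both are the same diagram $(\emptyset,r)$ without boxes. This means that $p=r\otimes\del_Y$ and $q=r\otimes\del_{Y'}$. Any other such $r$ would give a second normalized representative.
\end{proof}

\begin{lemma}
$\cC$ satisfies \ref{A2}.
\end{lemma}

\begin{proof}
Take a single generator $b\colon X\to Y$ with $\Sigma_\tot=\Sigma_\cop=\emptyset$, so that $\Free_\Sigma(\cC)=\Diag_\Sigma(\cC)$. The diagrams $A\to B$ with one box are exactly the non-signalling morphisms $P\colon AY\to BX$. A triple $(M,u,v)$ splits $P$ if and only if this diagram equals $v\circ(\id_M\otimes\gen b)\circ u$.

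For existence, remove from $\Diag_\Sigma(\cC)$ all one-box diagrams that have no splitting. Numbers of boxes add under composition and tensor product, and having a splitting is preserved by composing or tensoring with morphisms of $\cC$. So what remains is a gs-monoidal subcategory containing $\cC$ and $\gen b$. By (b), there is a functor into this subcategory that fixes $\cC$ and $\gen b$. Its composite with the inclusion is the identity, again by (b). Hence nothing was removed.

For uniqueness, let $O(A,B)$ be the set of all triples $(M,u,v)$ modulo zigzags of slides, and put
\[
\cD(A,B)\coloneqq\cC(A,B)\sqcup O(A,B)\sqcup\{\infty\}.
\]
We assign degrees $0$, $1$ and $2$ to the three summands. A composite or tensor product is defined to be $\infty$ if the degrees add up to at least $2$, and is computed in $\cC$ if they add up to $0$. In the remaining cases, for $f$, $k$ and $g\colon C\to C'$ in $\cC$, we put
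\[
k\circ[M,u,v]\circ f\coloneqq[M,u\circ f,k\circ v],
\qquad
g\otimes[M,u,v]\coloneqq[C'M,\,g\otimes u,\,\id_{C'}\otimes v].
\]
We define $[M,u,v]\otimes g$ by conjugating with symmetries. All these operations respect slides.

The axioms of a strict symmetric monoidal category need checking only in total degree $1$. For $o=[M,u,v]$, the category axioms and the equations
\begin{gather*}
\id_I\otimes o=o,\qquad g'\otimes(g\otimes o)=(g'\otimes g)\otimes o,\\
(g'\otimes o)\circ(g\otimes f)=(g'\circ g)\otimes(o\circ f)
\end{gather*}
hold on representatives. The equation $(g'\otimes k)\circ(g\otimes o)=(g'\circ g)\otimes(k\circ o)$ holds by sliding $g'\otimes\id_M$. The symmetry is natural by definition, and the instances with $o$ in another position follow by conjugating with symmetries. Thus $\cD$ is a gs-monoidal category containing $\cC$.

Interpret $b$ as $[I,\id_X,\id_Y]$. The functor provided by (b) maps $v\circ(\id_M\otimes\gen b)\circ u$ to $[M,u,v]$. Hence two splittings of the same morphism have the same class in $O(A,B)$.
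\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Free Markov categories over a base}
\label{sec:markov}

From now on, $\cC$ is admissible, $\Sigma_\tot=\Sigma$ and $\Sigma_\cop=\emptyset$. Then $\Free_\Sigma(\cC)$ is generated by total morphisms, so it is a Markov category. We denote it by $\FreeMarkov_\Sigma(\cC)$.

All reductions are now eliminations. By the first case in the proof of Proposition~\ref{normalform}, these commute without any renaming of boxes. Hence the normalization $(H_0,P_0)$ of $(H,P)\colon A\to B$ has a well-defined set $H_0\subseteq H$ of \newterm{essential boxes}, and
\begin{equation}
\label{essential}
P|_{BX_{H_0}}=P_0\otimes\del_{Y_{H\setminus H_0}}.
\end{equation}
Isomorphisms of diagrams preserve essential boxes and restrict to isomorphisms of the normalizations.

We use the axioms of~\cite[Section~11]{fritz} in the following equivalent forms from~\cite{dilations}, in which $\pi\colon A\to EB$ ranges over all morphisms.
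\begin{itemize}
\item \newterm{Positivity:} if $\pi|_B$ is deterministic, then $\pi=(\pi|_E\otimes\pi|_B)\circ\copi_A$.
\item \newterm{Causality:} if $\eta_1,\eta_2\colon B\to C$ satisfy $\eta_1*\pi|_B=\eta_2*\pi|_B$, then $\eta_1\circ\pi=\eta_2\circ\pi$ as morphisms $A\to EC$.
\end{itemize}
Applying causality to $\pi\otimes\id_N$ gives the same implication for $\eta_1,\eta_2\colon BN\to C$.

\begin{theorem}
\label{heredity}
The deterministic morphisms of $\FreeMarkov_\Sigma(\cC)$ are exactly those of $\cC$. Moreover, $\FreeMarkov_\Sigma(\cC)$ is positive if and only if $\cC$ is, and causal if and only if $\cC$ is.
\end{theorem}

\begin{proof}
Let $\alpha=(H,P)$ be normalized. The process of $\copi\circ\alpha$ has $P$ as a marginal. The process of $(\alpha\otimes\alpha)\circ\copi$ has $P\otimes\del$ as its marginal on either half. By Lemma~\ref{ignore}(b), both diagrams are normalized. If $\alpha$ is deterministic, then $|H|=2|H|$, so $H=\emptyset$. Since $\cC$ is a Markov subcategory, this proves the first claim. For the same reason, both axioms pass from $\FreeMarkov_\Sigma(\cC)$ to $\cC$.

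For the converses, fix a diagram $\pi=(H,\Pi)\colon A\to EB$. Suppose first that $\cC$ is positive and that $\pi|_B$ is deterministic. Then $\pi|_B$ normalizes to a deterministic morphism $d$ of $\cC$, and $\Pi|_B=d\otimes\del_{Y_H}$ by~\eqref{essential}. Positivity of $\cC$ gives
\[
\Pi=(\Pi|_{EX_H}\otimes d)\circ(\copi_A\otimes\id_{Y_H}).
\]
This is the process of $(\pi|_E\otimes d)\circ\copi_A$, as required.

Now suppose that $\cC$ is causal, and let $\alpha=(H_0,P)$ be the normalization of $\pi|_B$. By~\eqref{essential}, we have $\Pi|_B=P|_B\otimes\del$. So for morphisms $Q,Q'\colon BN\to Z$ of $\cC$,
\begin{equation}
\label{transfer}
Q*P=Q'*P\quad\Longrightarrow\quad Q\circ\Pi=Q'\circ\Pi.
\end{equation}
Together with Lemma~\ref{ignore}(d), this shows that $Q\circ\Pi$ ignores every factor of $N$ that $Q*P$ ignores.

Let $\eta_i=(K_i,Q_i)\colon B\to C$, for $i=1,2$, be such that $\eta_1*\alpha$ and $\eta_2*\alpha$ represent the same morphism. We follow the normalization of $\eta_i*\alpha=(H_0+K_i,Q_i*P)$. After a set $T\subseteq K_i$ has been eliminated, the current process tensored with $\del_{Y_T}$ is
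\[
Q_i|_{CX_{K_i\setminus T}}*P.
\]
This has $P\otimes\del$ as a marginal, so no box of $H_0$ can be eliminated next. If $k\in K_i\setminus T$ is eliminated next, then this morphism ignores $Y_TY_k$, and hence so does $Q_i|_{CX_{K_i\setminus T}}\circ\Pi$. By induction and Lemma~\ref{ignore}(b), the same sequence of eliminations can be performed on $\eta_i\circ\pi$.

Let $T_i$ be the set of all eliminated boxes and put $L_i=K_i\setminus T_i$. We have obtained the normalization $(H_0+L_i,R_i)$ of $\eta_i*\alpha$ and a representative $(H+L_i,R_i')$ of $\eta_i\circ\pi$, with
\begin{equation}
\label{reducts}
R_i\otimes\del_{Y_{T_i}}=Q_i|_{CX_{L_i}}*P,
\qquad
R'_i\otimes\del_{Y_{T_i}}=Q_i|_{CX_{L_i}}\circ\Pi.
\end{equation}
By assumption, there is an isomorphism $\varphi\colon(H_0+L_1,R_1)\to(H_0+L_2,R_2)$.

Since $\del\circ\eta_i$ normalizes to $\del$, discarding $C$ in either of these two diagrams gives a diagram with essential boxes $H_0$ and normalization $\alpha$. So $\varphi$ restricts to an automorphism $\varphi_0$ of $\alpha$. By~\eqref{reducts} and Lemma~\ref{ignore}(a), the bijection $\varphi_0+\id_{L_1}$ is an automorphism of $(H_0+L_1,R_1)$. Composing with its inverse, we may assume that $\varphi$ is the identity on $H_0$.

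After renaming boxes, we then have $L_1=L_2\eqqcolon L$ and $R_1=R_2$, with $T_1$ and $T_2$ disjoint. Apply~\eqref{transfer} to
\[
Q=Q_1|_{CX_L}\otimes\del_{Y_{T_2}},\qquad Q'=Q_2|_{CX_L}\otimes\del_{Y_{T_1}}.
\]
By~\eqref{reducts}, its hypothesis holds and its conclusion reads $R_1'\otimes\del=R_2'\otimes\del$. Thus $R_1'=R_2'$, and $\eta_1\circ\pi=\eta_2\circ\pi$ in $\FreeMarkov_\Sigma(\cC)$.
\end{proof}

We finish with the Question and the Conjecture from the introduction of~\cite{fritzliang}. Recall that a Markov category is \newterm{representable} if the inclusion of its deterministic subcategory has a right adjoint.

\begin{corollary}
Let $\Sigma$ be a monoidal signature, and let $\Sigma^+$ be the set of generators with at least one output.
\begin{enumerate}
\item $\FreeMarkov_\Sigma$ is always positive and causal.
\item It is representable if and only if $\Sigma^+=\emptyset$.
\item It has conditionals if and only if every generator in $\Sigma^+$ has exactly one output and no sort occurs both among the outputs and among the inputs of generators in $\Sigma^+$.
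\end{enumerate}
\end{corollary}

\begin{proof}
We use Example~\ref{hypergraphs}. A diagram is normalized exactly when every box has an output wire that is attached to an output interface or to another box. In particular, normalized diagrams have all their labels in $\Sigma^+$.

(a) Cartesian categories are positive and causal, so Theorem~\ref{heredity} applies to $\Circ_W$.

(b) If $\Sigma^+=\emptyset$, then all morphisms are deterministic and the inclusion is the identity. Conversely, representability implies that every morphism into $B$ is of the form $\mathsf{samp}_B\circ d$, where $\mathsf{samp}_B$ is the counit and $d$ is deterministic. By Theorem~\ref{heredity}, $d$ is pure circuitry. Precomposing with pure circuitry keeps a diagram normalized. Hence all normalized diagrams into $B$ have the same number of boxes, and $\id_B$ shows that this number is zero. For $b\in\Sigma^+$, the diagram $\gen b$ would contradict this.

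(c) Let $\alpha\colon A\to BC$ be normalized. Let $\beta$ be the normalization of $\alpha|_B$, with set of boxes $H_0$. We claim that $\alpha$ has a conditional given $B$ if and only if:
\begin{itemize}
\item[$(*)$] Whenever an output wire of a box in $H_0$ is attached to $C$ or to a box outside $H_0$, it is also attached to $B$.
\end{itemize}
Suppose that $\gamma\colon BA\to C$ is a normalized conditional. Then $(\gamma*\beta)\circ\copi_A$ is normalized, and hence isomorphic to $\alpha$. The isomorphism matches the boxes of $\beta$ with $H_0$, since these are the essential boxes once $C$ is discarded. As $\gamma$ has access to the output wires of these boxes only through $B$, condition $(*)$ follows.

Conversely, assume $(*)$. No box in $H_0$ uses an output of a box outside $H_0$. Let $\gamma$ consist of the boxes outside $H_0$ and the interfaces of $C$, connected as in $\alpha$. Every wire that they use but do not produce is available from $A$ or, by $(*)$, from $B$. This defines a conditional and proves the claim.

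If $b$ has several outputs, then $\gen b$ violates $(*)$, with $B$ the first output. Next suppose that $b,b'\in\Sigma^+$, possibly equal, have one output each, and that the output sort of $b$ is an input sort of $b'$. Connect a box labeled $b$ to that input of a box labeled $b'$, and take all other inputs from $A$. Attach $B$ to the output of the second box and $C$ to the output of the first. This again violates $(*)$.

If neither situation occurs, then no box of a normalized diagram feeds into another. So the unique output of each box in $H_0$ is attached to $B$, and $(*)$ holds.
\end{proof}

\end{document}
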